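\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Minimum time for magnifying an array of ultracold atoms in an optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The shortest time in which light of limited intensity and resolution can magnify a large array of trapped atoms is determined.
For $2N+1$ sites per axis, atomic mass $M$, depth $V_0$, diffraction-limited initial spacing $d_0$ and magnification $S$, it is
asymptotically $T_*=2d_0[MN(S-1)/\pi V_0]^{1/2}$. Any faster expansion loses the outermost atoms from their sites, whereas just
above $T_*$ an explicit sequence of lattices leaves every atom in its motional ground state. The optimal ramp of a single
``accordion'' lattice is also found, including the Gaussian envelope of the beams. In the large-array limit $T_*$ is shorter than
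the established error-function ramp by a factor of at least 3.7 for $S=2.5$ and 7.6 for $S=11$, and shorter than the best single
accordion by a factor that grows as $\sqrt{S}$. The proofs include anharmonicity and tunneling in full.
\end{abstract}

\maketitle

Atoms in optical lattices tunnel and interact most strongly at sub-micron spacings, but they are most easily detected and
addressed when several microns apart. An accordion lattice \cite{Li,Williams} connects these scales by stretching the potential
while the atoms are held in it. This step can dominate the readout time: in a recent erbium microscope the expansion takes
80~ms and the image only 2.4~$\mu$s \cite{Su}. The problem grows with the size of the array, because the outer atoms have
further to go.

Al-Assam, Williams and Foot \cite{AlAssam} expanded a two-dimensional lattice of $^{87}$Rb atoms from 2.2~$\mu$m to 5.5~$\mu$m
with an error-function ramp. The atoms stayed bound for ramps of a few milliseconds, while a calculated ground state fidelity of
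99.99\% required 12~ms. The best shape of the ramp was left open. Yuce \cite{Yuce} removed the excitation exactly by adding a
parabolic potential across the array, and Stefanatos \cite{Stefanatos} minimized the duration of such shortcuts at bounded
curvature. Shortcuts for opening an anharmonic well have been refined numerically \cite{Whitty}. Wili, Esslinger and Viebahn
\cite{Wili} proposed passing the atoms to a lattice of half the period after each doubling, in order to extend the range of
magnification. For a single transported atom, it is known that the maximum optical force limits the acceleration and that the
shortest time grows as the square root of the distance \cite{Schrader,Chen,Lam,Hagedorn}. To our knowledge the corresponding
limit has not been found for a whole array, in which neighbors start one resolution length apart and all need different
accelerations.

Here we find this limit, with its exact constant, by proving a lower bound for all potentials of given depth and resolution and
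constructing an expansion that reaches it. To leading order, magnifying the entire array without excitation takes no longer than
moving its outermost atom alone. The two criteria of Ref.~\cite{AlAssam}, remaining bound and remaining in the ground state,
turn out to have the same threshold.

We start with noninteracting atoms in the ground states of the sites $n=-N,\dots,N$ of the lattice $V_0\sin^2(\pi x/d_0)$. After
a ramp time $t_r$ each should occupy the site of the same index in $V_0\sin^2(\pi x/Sd_0)$, where $S>1$. The states of a site are
the eigenstates of one lattice cell with hard walls, and are called bound if their energy is at most $V_0$ above the bottom of the
well. The walls only define the initial and final states; the evolution takes place in the full potential.

A potential $V(x,t)$ is called admissible if $0\le V\le V_0$ and it has no spatial Fourier component of period below $d_0$. Up to
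an additive constant, this includes every light shift of peak value $V_0$ that can be projected by a lens whose finest fringes
have period $d_0$. The time dependence is unrestricted. For crossed lattices the same conditions apply to each axis, and the
motion separates. The natural time scale is
\begin{equation}
t_N=d_0\sqrt{MN/\pi V_0}.
\end{equation}
We take $N\to\infty$ at fixed $S$, with a depth in the wide range
\begin{equation}\label{eq:regime}
(\ln N)^2\ll V_0/E_L\le N^{a},
\end{equation}
where $E_L=\pi^2\hbar^2/2Md_0^2$ and $a$ is any fixed number. The total error of an expansion is the sum, over all atoms, of the
probability of not finishing in the ground state of the intended site.

Our main result is that there is a sharp threshold at
\begin{equation}\label{eq:main}
T_*=2\sqrt{S-1}\;t_N .
\end{equation}
For every fixed $0<\eta<1$:

(A1) If $t_r\le(1-\eta)T_*$, then for any admissible potential the atom from site $N$ finishes bound in site $N$ with
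probability $O(1/N)$.

(A2) There is a smooth admissible potential with $t_r\le(1+\eta)T_*$ whose total error falls faster than any power of $1/N$.

We also solve the problem for the single accordion of Ref.~\cite{AlAssam},
\begin{equation}\label{eq:accordion}
V=-\tilde V(t)\,e^{-2(x^2+y^2)/w^2}\Big[\cos^2\frac{\pi x}{bd_0}+\cos^2\frac{\pi y}{bd_0}\Big].
\end{equation}
The scale factor $b(t)\in[1,S]$ runs from 1 to $S$, the depth $\tilde V(t)\in[0,V_0]$ begins and ends at $V_0$, and the sites
$|n_x|,|n_y|\le N$ are filled. We hold $\gamma=4N^2d_0^2/w^2$ fixed, so that $\gamma=0$ is uniform illumination. For a force
profile $f(b)$ define
\begin{equation}\label{eq:tau}
\tau[f]=\int_1^S\frac{db}{\big(2\min\{\int_1^bf,\int_b^Sf\}\big)^{1/2}} .
\end{equation}
With primes denoting derivatives with respect to $s=t/t_N$, this is the duration in $s$ of the rest-to-rest ramp
\begin{equation}\label{eq:ramp}
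b''=\begin{cases}+f(b), & \int_1^bf<\int_b^Sf,\\ -f(b), & \text{otherwise}.\end{cases}
\end{equation}
The minimum time for Eq.~(\ref{eq:accordion}) is
\begin{equation}\label{eq:T1}
T_1=\tau[f_\gamma]\,t_N,\qquad f_\gamma(b)=e^{-\gamma b^2}/b,
\end{equation}
in the following sense.

(B1) Suppose that the corner atom is carried by its own well, meaning that its probability of being in that cell tends to one
uniformly in time, and that it finishes bound with probability tending to one. Then $\liminf t_r/T_1\ge1$.

(B2) A smoothed form of Eq.~(\ref{eq:ramp}) at constant depth has $t_r\le(1+\eta)T_1$ and a total error that falls faster than
any power of $1/N$.

In the derivations we measure length in units of $d_0/2\pi$, energy in units of $V_0/2$, and time in units of $1/\omega_0$, where
$\omega_0=(\pi/d_0)\sqrt{2V_0/M}$. Then
\begin{equation}\label{eq:schr}
i\nu\,\partial_t\psi=(p^2/2+V)\psi,\qquad p=-i\nu\nabla,
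\end{equation}
with $\nu=4\sqrt{E_L/V_0}$, which we may take to be below 1. Site $n$ starts at $2\pi n$, and $s=\epsilon t$ with
$\epsilon=(2\pi N)^{-1/2}$. The outermost atom travels a distance $\Delta=2\pi N(S-1)$ from $x_i$ to $x_f$, and
$T_*=2\sqrt\Delta$.

To prove (A1) we use Bernstein's inequality \cite{Boas}: a function bounded by 1 whose spectrum lies in $[-1,1]$ is entire, and
all its derivatives are bounded by 1 on the real axis. Applying this to $V-1$ and summing the odd terms of the Taylor series
gives
\begin{equation}\label{eq:bern}
|\partial_xV|\le1,\qquad |\mathrm{Im}\,V(x+iy,t)|\le\sinh|y| .
\end{equation}
Put $\bar t=t-t_r/2$, and pass to the interaction picture of the free motion, referred to the middle of the ramp. The propagator
$U$ in this picture is generated by $V(x+\bar tp,t)$. The transition amplitude is $\mathcal A=\langle\psi_f|U|\psi_i\rangle$,
where $\psi_i$ is the initial state evolved freely by $t_r/2$ and $\psi_f$ is the target evolved freely by $-t_r/2$. Any
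normalized superposition $\phi$ of bound states lies within one cell and has $\|p\phi\|\le2$. For any such target, therefore,
\begin{equation}\label{eq:spread}
\|(x-x_i)\psi_i\|,\ \|(x-x_f)\psi_f\|\le\sigma\equiv\pi S+t_r .
\end{equation}

A first bound follows from $[x,V(x+\bar tp)]=i\nu\bar t\,(\partial_xV)(x+\bar tp)$, which implies
$\|[x,U]\|\le\int|\bar t|\,dt=t_r^2/4$. Take the matrix element of this commutator between $\psi_f$ and $\psi_i$. When both come
from ground states, parity makes the vectors in Eq.~(\ref{eq:spread}) orthogonal to $\psi_i$ and $\psi_f$ respectively. The
ground state fidelity $P$ of the outermost atom thus satisfies, for every $N$,
\begin{equation}\label{eq:finite}
\sqrt P\,\Delta\le t_r^2/4+2\sigma\sqrt{1-P}.
\end{equation}

To show that the probability vanishes below threshold we use exponential weights, in the manner of Combes and Thomas \cite{CT}.
Let $U_\lambda$ be generated by the bounded operator $V(x+\bar tp+i\lambda\nu\bar t,t)$. Its Dyson series is entire in $\lambda$,
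and for imaginary $\lambda$ it equals $e^{\lambda x}Ue^{-\lambda x}$. Hence $U$ and $e^{-\lambda x}U_\lambda e^{\lambda x}$ have
the same matrix elements between compactly supported wave functions for all $\lambda$. Choose $\lambda=\mu/\sqrt\Delta$, where
$\mu>0$ solves $\sinh\mu=\mu/(1-\eta)$. For $t_r\le(1-\eta)T_*$ we have $\lambda\nu|\bar t|\le\mu$, and Eq.~(\ref{eq:bern}) gives
\begin{equation}
\ln\|U_\lambda\|\le\frac1\nu\int\sinh(\lambda\nu|\bar t|)\,dt\le(1-\eta)\lambda\Delta .
\end{equation}
Now truncate $\psi_i$ and $\psi_f$ to within $\eta\Delta/4$ of $x_i$ and $x_f$. Each discarded part has norm at most
$4\sigma/\eta\Delta$, and on the retained parts the weights contribute at most $e^{-(1-\eta/2)\lambda\Delta}$. Therefore
\begin{equation}
|\mathcal A|\le\frac{8\sigma}{\eta\Delta}+e^{-\mu\eta\sqrt\Delta/2}=O(N^{-1/2}).
\end{equation}
The probability of finishing bound is the maximum of $|\mathcal A|^2$ over the targets, which proves (A1).

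For (B1), take a subsequence on which $t_r/t_N$ has a finite limit. The force along $x$ is at most $1+O(1/N)$ everywhere, and at
most $f_\gamma(b)+O(1/N)$ in the corner cell. The first bound and the Heisenberg equations give $\|p_x\psi\|=O(1/\epsilon)$ and
$\|x\psi\|=O(1/\epsilon^2)$. Let $\beta(s)=\epsilon^2\langle x\rangle$. Since the atom is carried by its well, the
Cauchy--Schwarz inequality shows that $\beta-b\to0$ uniformly, and Ehrenfest's theorem gives $|\beta''|\le f_\gamma(b)+o(1)$. At
either end of the ramp, separating the bound part of $\psi$ from the rest gives $|\langle p_x\rangle|\le2+o(1/\epsilon)$, so
$\beta'=\epsilon\langle p_x\rangle\to0$ there.

By the Arzel\`a--Ascoli theorem, a further subsequence of $\beta$ converges, with its first derivative, to a path $b(s)$ that goes
from rest at 1 to rest at $S$ and obeys
\begin{equation}\label{eq:limit}
|b''|\le f_\gamma(b).
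\end{equation}
Multiply by $b'$ and integrate from either end of a maximal interval on which $b'>0$. This shows that $b'^2/2$ exceeds neither
$\int_1^bf_\gamma$ nor $\int_b^Sf_\gamma$ on that interval. The path must climb through all of $[1,S]$, so it lasts at least
$\tau[f_\gamma]$, proving (B1).

The reason that these bounds can be reached is that the ramps last for of order $\sqrt N$ oscillation periods. An atom can then
follow its well even when the inertial force has almost tipped the well over. We need a form of this statement that is uniform in
$\nu$ and over the sites, and that accounts for tunneling out of the tilted well. In a frame moving along a path $X(s)$, the
potential at displacement $u$ is
\begin{equation}\label{eq:W}
W(u,s)=V(X+u,s)+\epsilon^2X''\!\cdot u .
\end{equation}
Suppose, in $D=1$ or 2 dimensions and on a fixed interval of $s$, that $W$ has a smoothly moving local minimum $u_0(s)$ whose
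Hessian is at least $2\kappa>0$. Suppose also that the Hessian is bounded everywhere, and that all derivatives of $\nabla W$ with
respect to $u$ and $s$ are bounded within a fixed distance of $u_0$. Finally, let $X$ and $V$ be constant near both ends of the
interval, with $u_0$ the bottom of an initial or final lattice site. We claim that for every integer $m\ge1$ the initial site
ground state evolves into the final one, up to a phase and an error of norm at most
\begin{equation}\label{eq:follow}
C_m\big(\epsilon^m+\epsilon^{2m+1}\nu^{-1/2}+\epsilon^{-1}e^{-c/\nu}\big).
\end{equation}
Here and below, the positive constants depend on the assumed bounds but not on the small parameters $\epsilon$ and $\nu$. The
proof combines the adiabatic expansion \cite{ASY} with Agmon's weighted estimates \cite{Agmon}.

First we remove the classical motion. Insert $q=u_0+\sum_{j=1}^m\epsilon^{2j}q_j$ into $\rho\equiv\epsilon^2q''+\nabla W(q,s)$.
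Because the Hessian is invertible, the $q_j$ can be chosen in turn so that $\rho=O(\epsilon^{2m+2})$, and they vanish near both
ends. In the frame following $q$, with $u=q+\sqrt\nu\,\xi$, Eq.~(\ref{eq:schr}) becomes, up to a phase,
\begin{align}
i\epsilon\psi'&=\big[-\tfrac12\nabla_\xi^2+v+\nu^{-1/2}\rho\cdot\xi\big]\psi,\label{eq:xi}\\
\nu v&=W(q+\sqrt\nu\xi)-W(q)-\sqrt\nu\,\xi\cdot\nabla W(q).\nonumber
\end{align}
Let $v_2\ge\kappa\xi^2/2$ be the quadratic part of $v$. Define a confining potential $\tilde v=v_2+\chi(v-v_2)$, where $\chi$ is
a fixed smooth cutoff function of $\sqrt\nu|\xi|$ that equals 1 up to $r$ and vanishes beyond $2r$. Taylor's theorem gives
$|\tilde v-v_2|\le Cr\xi^2$ and $|\partial_s^j\tilde v|\le C_j\xi^2$. The operator $K=-\frac12\nabla_\xi^2+\tilde v$ therefore
lies between $1\mp Cr$ times a harmonic oscillator Hamiltonian. For a small fixed $r$ we have $\tilde v\ge\kappa\xi^2/4$, and the
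min-max principle shows that $K$ has a gap of at least $\sqrt\kappa/2$ above its real ground state $\varphi_0$, whose energy $E$
is bounded.

Next we control the tails. Write $\|\phi\|_\alpha=\|e^{\alpha\xi^2}\phi\|$ and $\Phi=\alpha\min(\xi^2,R^2)$, with
$0\le\alpha<\sqrt\kappa/4$. Integration by parts gives
\begin{multline}\label{eq:agmon}
\mathrm{Re}\langle e^{2\Phi}\phi|(K-E)\phi\rangle=\tfrac12\|\nabla(e^\Phi\phi)\|^2\\
+\int\big(\tilde v-E-\tfrac12|\nabla\Phi|^2\big)e^{2\Phi}|\phi|^2 .
\end{multline}
The bracket is at least $\kappa\xi^2/8-E$, which exceeds 1 outside a fixed ball. Letting $R\to\infty$, we obtain
\begin{equation}\label{eq:weight}
\|\phi\|_\alpha\le\|(K-E)\phi\|_\alpha+C\|\phi\| .
\end{equation}
Call a family $\phi(s)$ localized if it and each of its $s$ derivatives are bounded in each of these norms, uniformly in
$\epsilon$ and $\nu$. Multiplication by $\partial_s^j\tilde v$ preserves this property, since it costs only an arbitrarily small
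decrease of $\alpha$.

The ground state is localized. Indeed, differentiating its eigenvalue equation and normalization $j$ times expresses
$\partial_s^jE$, $(K-E)\partial_s^j\varphi_0$ and $\langle\varphi_0|\partial_s^j\varphi_0\rangle$ through lower derivatives. The
gap then bounds $\|\partial_s^j\varphi_0\|$, and Eq.~(\ref{eq:weight}) bounds its weighted norms. Let $G$ be the inverse of $K-E$
on the complement of $\varphi_0$, with $G\varphi_0=0$. The same induction, applied to the equations defining $G\phi$, shows that
$G\phi$ is localized whenever $\phi$ is.

We can now define localized functions recursively by
\begin{equation}
\varphi_j=iG\varphi_{j-1}'+c_j\varphi_0,\quad c_j'=-i\langle\varphi_0|(G\varphi_{j-1}')'\rangle,
\end{equation}
with $c_j(0)=0$. They satisfy $\langle\varphi_0|\varphi_j'\rangle=0$ and $(K-E)\varphi_j=i\varphi_{j-1}'$. Consequently
\begin{equation}
\Psi=e^{-i\int E\,ds/\epsilon}\sum_{j=0}^m\epsilon^j\varphi_j
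\end{equation}
solves $i\epsilon\Psi'=K\Psi$ up to $O(\epsilon^{m+1})$. It equals $\varphi_0$ initially, and it is a multiple of $\varphi_0$ at
the end, where $K$ is constant. The true Hamiltonian in Eq.~(\ref{eq:xi}) has two further terms. The term in $\rho$, acting on
$\Psi$, has norm $O(\epsilon^{2m+2}\nu^{-1/2})$. The term $v-\tilde v$ is bounded by $C\xi^2$ and vanishes for $|\xi|<r/\sqrt\nu$,
so it gives $O(e^{-c/\nu})$. By unitarity, the distance from $\Psi$ to the exact solution is at most $1/\epsilon$ times the
integral of these three residuals, which is Eq.~(\ref{eq:follow}).

It remains to identify $\varphi_0$ with the site ground state at each end. After a smooth truncation inside $\sqrt\nu|\xi|<r$, it
solves the eigenvalue equation of the cell up to $O(e^{-c/\nu})$, its gradient being controlled by Eq.~(\ref{eq:agmon}). If
$\omega$ is the oscillation frequency of the site, then $E\le(1+Cr)D\omega/2$. Since $1-\cos\theta\ge2\theta^2/\pi^2$ for
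$|\theta|\le\pi$, the second level of the cell is at least $(D+2)\omega/\pi$, with a correction $o(1)$ if there is an envelope.
For $D\le2$ and small $r$ this exceeds $E$ by a fixed amount. The two ground states thus agree to $O(e^{-c/\nu})$, which completes
the proof of Eq.~(\ref{eq:follow}).

Under Eq.~(\ref{eq:regime}), $1/\nu$ grows faster than $\ln N$ and no faster than a power of $N$. By choosing $m$ large,
Eq.~(\ref{eq:follow}) can therefore be made smaller than any power of $1/N$, even after summing over all sites. To prove (A2) and
(B2) we need only provide every atom with a well that meets the assumptions uniformly.

For (B2), take the ramp (\ref{eq:ramp}) with force $(1-\delta)f_\gamma$, extend it by constants, and convolve it with a smooth
nonnegative bump of unit area. For a sufficiently narrow bump the result obeys $|b''|\le(1-\delta/2)f_\gamma(b)$, and its
duration tends to $\tau[f_\gamma]$ as $\delta$ and the width go to zero. Both are fixed independently of $N$. Along the path
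$X=2\pi b\,(n_x,n_y)$, Eq.~(\ref{eq:W}) reads, up to a function of $s$,
\begin{equation}
W=\sum_{i=x,y}\Big[g\Big(1-\cos\frac{u_i}{b}\Big)+\frac{n_i}{N}b''u_i\Big]+O(1/N),
\end{equation}
where $g=\exp[-\gamma b^2(n_x^2+n_y^2)/2N^2]\ge e^{-\gamma b^2}$. For bounded $u$ the remainder is small together with all its
derivatives. The leading term has a minimum at $\sin(u_i/b)=-n_ibb''/Ng$, and the modulus of this quantity is at most
$1-\delta/2$. The curvature there is bounded below for all sites and times, so the minimum survives the remainder. This proves
(B2).

A single accordion falls short of $T_*$ because its force weakens as $1/b$. To prove (A2) we keep the period close to $d_0$ by
inserting empty wells as the array grows. This extends the handover of Ref.~\cite{Wili} from doubling the number of wells to
adding one at a time. Fix an integer $L\ge1$ and write $n=L\ell+j$ with $0\le j<L$. Each group of $L$ atoms occupies a supercell
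of length $\Lambda=2\pi Lb$, and we assign the paths
\begin{equation}
X_n(s)=\Lambda(s)\,[\ell+z_j(s)].
\end{equation}
With $z=x/\Lambda$, the potential for most of the ramp is
\begin{equation}
V_J=2\sin^2(\pi Jz),\qquad z_j=j/J,
\end{equation}
for an integer $J$ with $L\le J\le Lb$. Its wave number $k=J/Lb\le1$ is also its maximum force. The initial and final lattices
are both $V_L$, at $b=1$ and $b=S$ respectively.

The number of wells per supercell is changed from $J$ to another allowed value $\tilde J$ by means of the superlattice
\begin{equation}\label{eq:product}
\Pi=2\prod_{j=0}^{L-1}\sin^2[\pi(z-z_j)].
\end{equation}
The handover has three smoothly joined steps: (1) fade from $V_J$ to $\Pi$ through convex combinations; (2) move all the $z_j$
proportionally from $j/J$ to $j/\tilde J$; (3) fade from $\Pi$ to $V_{\tilde J}$. Each intermediate potential lies between 0 and
2, and contains harmonics of $2\pi/\Lambda$ only up to order $\max(J,\tilde J)\le Lb$. It is therefore admissible. The $z_j$ stay
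distinct modulo 1, so every $X_n$ is at all times a zero of the potential with positive curvature. By compactness this curvature
has a positive lower bound, which is independent of $N$.

Using the largest allowed $J$ makes available the force
\begin{equation}
F_L(b)=\frac{\lfloor Lb\rfloor}{Lb}\ge\frac{L}{L+1}.
\end{equation}
In Eq.~(\ref{eq:ramp}) take $f=(1-\delta)F_L$, but set $f=0$ within $\delta$ of each of the finitely many points $J/L$ inside
$(1,S)$. Smooth the ramp as before. Just after $b$ passes $J/L$ there is then an interval of $s$ in which the array coasts, with
$b''=0$, and in it we hand over from $J-1$ to $J$. When the array has stopped at $b=S$, a last handover of duration $\delta$ in $s$
restores $V_L$. The whole sequence, as a function of $x$ and $s$, does not depend on $N$.

The inertial force in Eq.~(\ref{eq:W}) is $\epsilon^2X_n''=(n/N)b''+O(1/N)$. Between handovers $|b''|\le(1-\delta/2)k$, so each
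tilted well has a minimum with curvature bounded below. During handovers the tilt is $O(1/N)$, and the minima at $X_n$ persist.
The function $V(X_n+u,s)$ depends on $n$ only through $j$, so all derivative bounds are uniform and Eq.~(\ref{eq:follow}) applies
to every atom. As $\delta\to0$, dominated convergence in Eq.~(\ref{eq:tau}) shows that the duration tends to
\begin{equation}
\tau[F_L]\,t_N\le\sqrt{1+1/L}\;T_* .
\end{equation}
Choosing $L$ large and then $\delta$ small proves (A2).

\begin{table}[b]
\caption{Large-array expansion times in units of $t_N$. The first two columns have the magnification of Ref.~\cite{AlAssam},
without and with its beam envelope. The last corresponds to an expansion from 266~nm to about 3~$\mu$m \cite{Su}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $S=2.5$ & $S=2.5$ & $S=11$\\
 & $\gamma=0$ & $\gamma=0.26$ & $\gamma=0$\\
\hline
Error-function ramp & $>9.1$ & $>18.4$ & $>48.5$\\
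Best single accordion, $T_1$ & 3.20 & 5.6 & 14.6\\
Best admissible potential, $T_*$ & 2.45 & -- & 6.32\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares these times with the ramp of Ref.~\cite{AlAssam}, $b=1+(S-1)(1+\mathrm{erf}\,\zeta)/2$ with
$\zeta=7.14(t/t_r-1/2)$. If that ramp carries the atoms in their wells, Eq.~(\ref{eq:limit}) requires
\begin{equation}
\Big(\frac{t_r}{t_N}\Big)^2\ge7.14^2\,(S-1)\,\frac{2|\zeta|e^{-\zeta^2}}{\sqrt\pi\,f_\gamma(b)}
\end{equation}
throughout. The first row of the table evaluates this at $\zeta=0.8$, or at $\zeta=0.9$ for $\gamma=0.26$. With the beam envelope
of that experiment, changing only the shape of the ramp gains more than a factor of three.

For uniform illumination Eq.~(\ref{eq:T1}) becomes
\begin{equation}
T_1=\sqrt{\pi/2}\,\big(\mathrm{erfi}\,\zeta_0+S\,\mathrm{erf}\,\zeta_0\big)\,t_N,
\end{equation}
where $\zeta_0^2=\frac12\ln S$. Hence $T_1/T_*\sim\sqrt{\pi S/8}$ for large $S$. The doubling scheme of Ref.~\cite{Wili} has force
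$2^{\lfloor\log_2b\rfloor}/b$. Driven with Eq.~(\ref{eq:ramp}) it would share the $\sqrt S$ scaling of $T_*$, but not its constant.
Our simplest sequence, $L=1$, uses only sinusoids and fades between them. Since $F_1\ge1/2$ and $F_1\to1$ at large $b$, it already
approaches $T_*$ as $S\to\infty$.

The exact shortcut of Ref.~\cite{Yuce} requires the additional potential $-M\ddot bx^2/2b$. If its variation across the array is
also limited to $V_0$, then $|b''|\le2/\pi Nb$. The argument following Eq.~(\ref{eq:limit}) gives $t_r\ge\sqrt{\pi N/2}\;T_1$ for
$1\le b\le S$. At equal depth, the present expansions thus reduce the time from order $N$ to order $\sqrt N$.

Two statements can be made directly at the size of the experiment of Ref.~\cite{AlAssam}, assuming uniform illumination. For
$N=8$, $S=2.5$, $d_0=2.2~\mu$m and $V_0=h\times37$~kHz we have $t_N=0.27$~ms and $T_*=0.66$~ms. First, Eq.~(\ref{eq:finite}) shows
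that no admissible potential reaches 99.99\% fidelity in less than 0.65~ms. Second, the unsmoothed ramp (\ref{eq:ramp}) with
$f=0.4/b$ retains every classical atom that starts at rest at the bottom of a well. It lasts 1.4~ms, whereas the error-function
ramp tips over the outermost wells for $t_r<2.4$~ms.

To verify the second statement we adapt an energy argument used for conveyor belts \cite{Schrader}. Take $0\le n\le N$, write
$x=b(2\pi n+\theta)$, and use $\int dt/b$ as the time variable. Newton's equation then describes motion with a nonnegative friction
coefficient $\dot b$ in the potential
\begin{equation}
1-\cos\theta+A\Big(\frac nN\theta+\frac{\theta^2}{4\pi N}\Big),\quad A=bb''=\pm0.4 .
\end{equation}
The energy can rise only when $A$ jumps. During the acceleration it is at most zero, which confines $\theta$ to $[-0.86,0]$. After
the reversal it is below $0.69$, while for $N\ge8$ the potential at $\theta=\pm2.7$ exceeds $0.79$. The final jump therefore adds
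less than $1.11$, leaving the energy below the barrier height of 2.

Note that the ground state guarantees (A2) and (B2) are asymptotic. We have not evaluated the constants in Eq.~(\ref{eq:follow}),
and they grow as $\eta$ decreases because the wells become shallow and the handovers short. The times in Table~\ref{tab} are
therefore not predictions of a given fidelity at $N=8$. The resource counted is peak depth rather than total laser power, and
interactions, technical noise and the weak magnetic trap of Ref.~\cite{AlAssam} are omitted.

The same arguments cover several other arrangements. (1) If the lens can form fringes of period $d_{\min}<d_0$, the force bound
increases by $d_0/d_{\min}$, and the construction begins with a handover at rest to $J=\lfloor Ld_0/d_{\min}\rfloor$. The
threshold is then $T_*\sqrt{d_{\min}/d_0}$. (2) For a nonseparable planar potential of total depth $2V_0$ and resolution $d_0$, the
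lower bound applied along the diagonal gives $2^{-1/4}T_*$, so crossed lattices are within a factor $2^{1/4}$ of any such pattern.
(3) By time reversal, the sequences also compress a widely spaced array into a dense lattice in the same time.

In summary, the minimum time for magnifying a large array is set by the largest force that the optics can exert on its outermost
atom. This time can be reached with all atoms in their ground states by adding wells as the lattice expands, and
Eq.~(\ref{eq:ramp}) gives the fastest ramp for an existing single accordion.

\end{document}
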